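\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DS}{\mathsf{DS}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Aut}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}[1]{\mathsf{#1}}

\title{Undecidable Problems for Nash Equilibria\\ in Discounted-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we consider pure Nash equilibria in deterministic turn-based
graph games where every player maximizes a discounted sum, with a common
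rational discount factor $\lambda$. Rational verification for these games was
known to be at least as hard as the target discounted-sum problem, whose
decidability is open. We prove that, whenever $1/\lambda$ is not an integer, it
is undecidable whether a six-player game has an equilibrium that reaches a
given vertex, or one that pays a given player strictly more than a threshold.
For eight players, it is undecidable whether some finite-memory equilibrium
pays at least a threshold, and the best payoff of such an equilibrium cannot be
approximated. The three problems are decidable when $1/\lambda$ is an integer.
The case of non-strict thresholds with unrestricted memory remains open.
\end{abstract}

\section{Introduction}

In this paper, we ask which questions about Nash equilibria can be answered by
an algorithm when several players move a token on a finite graph and maximize
discounted sums of weights. In the zero-sum case, discounting causes no
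difficulty: values are computable and memoryless strategies achieve
them~\cite{ZP96}. With more players, Nash equilibria still exist~\cite{BDS13},
but applications need more than existence. In \emph{rational
verification}~\cite{GNPW22,BRB23}, one checks that some, or all, equilibria
satisfy a specification. In \emph{cooperative rational
synthesis}~\cite{FKL10}, a leader proposes a strategy profile that is good for
her and from which no follower wants to deviate.

Let us state the three questions that we study. Player~0 is the \emph{leader},
the other players are the \emph{followers}, and $c$ is a rational threshold.
\begin{description}
\item[(P1)] Is there a Nash equilibrium whose outcome visits a given vertex?
\item[(P2)] Is there a Nash equilibrium that pays the leader more than $c$?
\item[(P3)] Is there a finite-memory Nash equilibrium that pays the leader at
least $c$?
\end{description}
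Each question has a variant in which only the followers are required to have no
profitable deviation. The variant of (P2) asks whether the cooperative
Stackelberg value exceeds $c$. The variant of (P3) is cooperative rational
synthesis with finite-state machines.

The model has none of the usual sources of undecidability. Information is
perfect, moves and strategies are deterministic, all players share one discount
factor, and the payoffs are bounded continuous functions of the play. The known
obstacle was arithmetical. Such games can express the \emph{target
discounted-sum problem}~\cite{BHO15}, which asks whether a given rational is
the discounted sum of an infinite sequence over two given weights. That problem
is neither known to be decidable nor known to be undecidable.

\paragraph{Main contributions}
Let $\lambda\in(0,1)$ be any rational such that $1/\lambda$ is not an integer.
First, we show that (P1) and (P2) are undecidable for six players
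(Theorem~\ref{thm:strict}). Second, we show that (P3) is undecidable for eight
players (Theorem~\ref{thm:fm}). The best payoff of the leader in a
finite-memory equilibrium cannot even be approximated, and the memory that is
needed has no computable bound (Corollary~\ref{cor:approx}). These results also
hold for the variants above. Third, we derive undecidability results for
rational verification (Corollary~\ref{cor:rv}) and for games with satisficing
goals (Theorem~\ref{thm:sat}). Standard arguments decide (P1)--(P3) when
$1/\lambda$ is an integer (Proposition~\ref{prop:int}), so these problems are
classified for every rational discount factor.

The reduction rests on two facts. By looping on a vertex, the leader can
transfer payoff between the followers, in an amount that she controls with
arbitrary but finite precision (Lemma~\ref{lem:digits}). And the incentive
constraints of five followers can make successive amounts follow a linear
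recurrence, in such a way that imprecision never helps her
(Lemma~\ref{lem:balance}). The second fact is the core of the paper.

One case is not settled here: equilibria with \emph{unrestricted} memory that
pay the leader \emph{at least} $c$. Remark~\ref{rem:open} explains why our
reduction does not apply to it. We also leave the target discounted-sum problem
open.

\paragraph{Closely related work}
Brice, Raskin and van den Bogaard~\cite{BRB23} prove that Nash rational
verification in discounted-sum games is recursively enumerable and at least as
hard as the target discounted-sum problem, and leave its decidability open; see
also~\cite{Brice26}. They require every equilibrium to pay the leader strictly
more than a threshold. We obtain undecidability when this requirement is made
non-strict, and also when it is kept but equilibria have finite memory. Their
formulation with arbitrary strategies corresponds to the case that we do not
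settle. To our knowledge, no problem about pure Nash equilibria in this model
had been proved undecidable.

Gupta, Schewe and Wojtczak~\cite{GSW15} show that the threshold problem for the
leader is \textsf{NP}-complete when a bound on the memory is given.
Theorem~\ref{thm:fm} shows that decidability is lost without the bound. They
also give a three-player game in which two followers force an exact payoff that
no finite-memory strategy produces, and we adapt this example in
Section~\ref{sec:fm}. Certifying an equilibrium by a single play, whose
deviations are punished, is a standard technique~\cite{BDS13,GSW15}. Filiot,
Gentilini and Raskin~\cite{FGR20} use such witnesses for Stackelberg values
with one follower. They also show that, with one follower, a computable amount
of memory approximates the discounted-sum Stackelberg values. This contrasts
with Corollary~\ref{cor:approx}. Rajasekaran, Bansal and Vardi~\cite{RBV23}
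decide the existence of equilibria for satisficing goals when $1/\lambda$ is an
integer. Theorem~\ref{thm:sat} shows that this restriction is necessary.

Ummels and Wojtczak prove undecidability results for Nash equilibria in
stochastic games~\cite{UW11a}, and in deterministic mean-payoff games with
randomised strategies~\cite{UW11b}. We borrow from them the use of players who
enforce an inequality because they may quit, but their counters are stored in
probabilities, which we do not have. Systems that add arbitrary real multiples
of fixed vectors are known to be undecidable in the presence of exact zero
tests~\cite{BOS23,Bal24}. Our transfers resemble such systems. However, our
amounts cannot be chosen exactly, so the simulation has to work with
inequalities that are satisfied strictly.

\paragraph{Structure of the paper}
Sect.~\ref{sec:prelim} fixes the notations. Sect.~\ref{sec:strict} contains the
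reduction for (P1) and (P2), and Sect.~\ref{sec:fm} extends it to (P3).
Sect.~\ref{sec:other} treats rational verification, satisficing goals, and the
case where $1/\lambda$ is an integer.

\section{Preliminaries and notations}\label{sec:prelim}

\paragraph{Arenas}
An \emph{arena} for Players $0,\dots,k$ is a finite directed graph $(V,E)$ in
which every vertex has an outgoing edge, together with an initial vertex, a
partition $\langle V_0,\dots,V_k\rangle$ of $V$, and weight functions
$w_0,\dots,w_k\colon E\to\Z$. Player~$i$ \emph{owns} the vertices of $V_i$. We
allow parallel edges. This is only a convenience, since they disappear if each
vertex records the edge by which it was entered.

\paragraph{Plays and payoffs}
A \emph{play} is an infinite path $\pi=e_0e_1\cdots$ from the initial vertex,
and a \emph{history} is a finite prefix of a play. The edge $e_n$ is taken
\emph{at time $n$}. We write $\pi(n)$ for its source and $\pi_{\ge n}$ for
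$e_ne_{n+1}\cdots$. A \emph{game} is an arena with a rational discount factor
$\lambda\in(0,1)$. The payoff of Player~$i$ is
\[
\DS_i(\pi)=\sum_{n\ge0}\lambda^n\,w_i(e_n),
\]
and $\DS_i(\pi_{\ge n})$ is the \emph{continuation payoff} at time $n$.
Throughout, $\lambda=q/p$ in lowest terms and $\beta=1/\lambda=p/q$. Except in
Proposition~\ref{prop:int} and its proof, we assume that $\beta$ is not an
integer, that is, $q\ge2$.

\paragraph{Strategies and equilibria}
A \emph{strategy} of Player~$i$ maps each history that ends in $V_i$ to an
outgoing edge of its last vertex. It has \emph{finite memory} if a finite-state
machine computes it. A \emph{profile} consists of one strategy per player and
determines a play, its \emph{outcome}. A profile is a \emph{Nash equilibrium}
(NE) if no player can increase his or her payoff by changing strategy alone. It
is a \emph{$0$-fixed NE} if this holds for all followers. It is \emph{subgame
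perfect} if it induces an NE after every history. Every subgame perfect profile
is an NE, and every NE is a $0$-fixed NE. The variants of (P1)--(P3) are
obtained by replacing NE with $0$-fixed NE.

\paragraph{Two-counter machines}
A \emph{two-counter machine} $\M$ has finitely many locations, including two
distinct locations $\ell_I$ and $\ell_F$. Its transitions have the form
$(\ell,\gamma,\eta,\ell')$, with a guard $\gamma\in\{-1,1\}^2$ and an effect
$\eta\in\{-1,0,1\}^2$. Such a transition leads from $(\ell,y)$, where
$y\in\Z^2$, to $(\ell',y+\eta)$, provided that for $i=1,2$ we have
$\gamma(i)=1$ if $y(i)\ge1$ and $\gamma(i)=-1$ otherwise. The machine
\emph{halts} if it can reach $\ell_F$ from $(\ell_I,(0,0))$. This property is
undecidable~\cite{Minsky67}: Minsky's machines take this form once each
instruction is split according to which counters are zero.

\section{Reachability and strict thresholds}\label{sec:strict}

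\paragraph{Switched recurrences}
We first encode a machine by a linear recurrence of order three. Let
$\Gamma=\{a\in\Z^3 : |a(1)|+|a(2)|+|a(3)|\le3\}$. A word
$a_1\cdots a_N\in\Gamma^*$ defines integers
\[
u_{-2}=u_{-1}=0,\qquad u_0=1,\qquad
u_t=\sum_{j=1}^3a_t(j)\,u_{t-j}\quad(1\le t\le N).
\]
The word is \emph{positive} if $u_1,\dots,u_N>0$.

\begin{lemma}\label{lem:rec}
From $\M$ one can compute a finite automaton $\Aut$ over $\Gamma$, with one
initial state, that accepts only non-empty words and such that:
$(i)$ for every accepted word, $u_1,\dots,u_N$ are odd;
$(ii)$ $\Aut$ accepts a positive word if and only if $\M$ halts.
\end{lemma}

\begin{proof}
Consider a path of $K\ge1$ transitions from $\ell_I$ to $\ell_F$ in the graph
of locations, with guards $\gamma_1,\dots,\gamma_K$ and effects
$\eta_1,\dots,\eta_K$. Let $y_s=\eta_1+\dots+\eta_{s-1}$. The path is a run of
$\M$ if and only if $\gamma_s(i)\,(2y_s(i)-1)>0$ for all $s$ and $i$.

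The word of this path starts with the letters $(-\gamma_1(1),0,0)$ and
$(0,-\gamma_1(2),0)$. It continues, for $s=2,\dots,K$, with the three letters
\[
(0,0,1),\quad
\bigl(2\gamma_s(1)\eta_{s-1}(1),\,0,\,\gamma_s(1)\gamma_{s-1}(1)\bigr),\quad
\bigl(0,\,2\gamma_s(2)\eta_{s-1}(2),\,\gamma_s(2)\gamma_{s-1}(2)\bigr).
\]
By induction on $s$, using $\gamma_{s-1}(i)^2=1$, we get
\[
u_{3s-3}=1\qquad\text{and}\qquad
u_{3s-3+i}=\gamma_s(i)\,(2y_s(i)-1)\quad(i=1,2).
\]
These numbers are odd, and they are all positive exactly when the path is a
run. An automaton that guesses the path and remembers its last transition
accepts exactly the words of such paths.
\end{proof}

\paragraph{Transfers among five followers}
For $t\in\Z$, let $[t]\in\{1,\dots,5\}$ be the follower congruent to $t$
modulo~$5$. Fix a word $a_1\cdots a_N\in\Gamma^*$, and let $a_t=(0,0,0)$ for
$t>N$. For $0\le t\le N$, define the polynomials
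\begin{gather*}
P_t=a_{t+1}(1)\,X+a_{t+2}(2)\,X^2+a_{t+3}(3)\,X^3,\\
T_0=(1-7X)\,P_0,\qquad T_t=(1-7X)(P_t-1)\quad(t\ge1).
\end{gather*}
They have degree at most $4$. The \emph{transfer} $\tau_t\in\Z^5$ is defined as
follows: for $0\le j\le4$, the entry $\tau_t([t+j])$ is the coefficient of
$X^j$ in $T_t$. In particular,
\begin{equation}\label{eq:diag}
\tau_0(5)=0\qquad\text{and}\qquad\tau_t([t])=-1\quad(t\ge1).
\end{equation}
Given real \emph{amounts} $x_0=1,x_1,\dots,x_N$, the \emph{balances} of
follower $[t]$ with and without the $t$-th transfer are
\[
A_t=\sum_{s=0}^{t}x_s\,\tau_s([t])\qquad\text{and}\qquad
B_t=\sum_{s=0}^{t-1}x_s\,\tau_s([t])=A_t+x_t\qquad(1\le t\le N).
\]
If all the $A_t$ are zero, then $x_t=B_t=u_t$ for all $t$. The next lemma
contains this fact, and adds that non-negative values of the $A_t$ can only
lower the $B_t$. The reason is that the recurrence at most triples an error at
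each step, whereas the factor $1-7X$ multiplies the cost of that error by
seven.

\begin{lemma}\label{lem:balance}
Assume that $A_t\ge0$ for $1\le t\le N$, and let
$g_t=\sum_{s=1}^t7^{t-s}A_s$. Then, for $1\le t\le N$,
\[
u_t-13\,g_{t-1}\;\le\;B_t\;\le\;u_t .
\]
\end{lemma}

\begin{proof}
Let $x_{-2}=x_{-1}=0$. For $1\le t\le N$, put
\[
r_t=\sum_{j=1}^3a_t(j)\,x_{t-j}-x_t\qquad\text{and}\qquad\xi_t=x_t-u_t .
\]
For $t\le0$, put $r_t=\xi_t=A_t=g_t=0$.

We first express $r_t$ in terms of the balances. For $0\le t\le N$, the
coefficient of $X^t$ in $\sum_{s=0}^Nx_sX^sP_s-\sum_{s=1}^Nx_sX^s$ is $r_t$.
Hence the coefficient $C_t$ of $X^t$ in $\sum_{s=0}^Nx_sX^sT_s$ is
\[
C_t=r_t-7r_{t-1}.
\]
For $s\le t$, the term $x_s\tau_s([t])$ is the contribution of $x_sX^sT_s$ to
$C_{t'}$, where $t'$ is the least integer with $t'\ge s$ and
$t'\equiv t\pmod5$. Note that $t'\le t$. As $\deg T_s\le4$, this is the only
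contribution of $x_sX^sT_s$ to a coefficient whose index is congruent to $t$.
Indices $s>t$ contribute nothing to $C_0,\dots,C_t$. So
$A_t=C_t+C_{t-5}+C_{t-10}+\cdots$, and since $C_0=0$,
\[
r_t-7r_{t-1}=A_t-A_{t-5}\qquad(1\le t\le N).
\]
We also have $g_t-7g_{t-1}=A_t$ for all $t\le N$. Thus $g_t-g_{t-5}$ satisfies
the same recurrence as $r_t$, and both vanish for $t\le0$. Therefore
\begin{equation}\label{eq:r}
r_t=g_t-g_{t-5}.
\end{equation}
By assumption, $g_t\ge7g_{t-1}\ge0$. So $(g_t)$ is non-decreasing and
$0\le r_t\le g_t$.

Next, we show by induction that $|\xi_t|\le2g_t$. We have
$\xi_t=\sum_ja_t(j)\,\xi_{t-j}-r_t$. Since $a_t\in\Gamma$, the induction
hypothesis gives
\begin{equation}\label{eq:err}
\Bigl|\sum_{j=1}^3a_t(j)\,\xi_{t-j}\Bigr|\le6\,g_{t-1},
\end{equation}
and so $|\xi_t|\le6g_{t-1}+g_t\le2g_t$.

Finally, by~\eqref{eq:r} and $A_t=g_t-7g_{t-1}$,
\[
B_t-u_t=A_t+\xi_t=\sum_{j=1}^3a_t(j)\,\xi_{t-j}-7g_{t-1}+g_{t-5}.
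\]
By~\eqref{eq:err} and $0\le g_{t-5}\le g_{t-1}$, this number lies in
$[-13g_{t-1},0]$.
\end{proof}

\paragraph{Amounts as discounted sums}
In the game, an amount is produced by a finite sequence of \emph{digits} from
$D=\{-p^2,\dots,p^2\}$. The density statement below is a special case of a
theorem of Feng~\cite{Feng16}. We give a direct proof because
Sect.~\ref{sec:fm} needs the rate of approximation.

\begin{lemma}\label{lem:digits}
For all $L\ge1$ and $y\in[-p,p]$, there are $d_0,\dots,d_{L-1}\in D$ with
$|y-\sum_{j<L}d_j\lambda^j|\le p^{1-L}$. Consequently, for every integer
$R\ge0$, the set
\[
Y_R=\Bigl\{\beta^{L+R}\sum_{j<L}d_j\lambda^j \;:\; L\ge0,\
d_0,\dots,d_{L-1}\in D\Bigr\}
\]
is dense in $\R$.
\end{lemma}

\begin{proof}
Every integer $m$ can be written as $\sum_{j<L}d_jq^jp^{L-1-j}$ with
$d_0\in\Z$ and $d_1,\dots,d_{L-1}\in\{0,\dots,p-1\}$. This is clear for $L=1$.
For $L>1$, as $p$ and $q$ are coprime, we can choose $d_{L-1}$ with
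$d_{L-1}q^{L-1}\equiv m\pmod p$, and apply induction to
$(m-d_{L-1}q^{L-1})/p$.

Now round $y$ towards zero to a number $m/p^{L-1}$. With the digits above,
$m/p^{L-1}=\sum_{j<L}d_j\lambda^j$. Moreover, $d_0\in D$, because
\[
|d_0|\le p+(p-1)\frac{\lambda}{1-\lambda}=p+(p-1)\frac{q}{p-q}\le p+(p-1)^2
\le p^2 .
\]
For density, let $x\in\R$ and take $y=\lambda^{L+R}x$, which lies in $[-p,p]$
for large $L$. We obtain an element of $Y_R$ at distance at most
$\beta^{L+R}p^{1-L}=p\,\beta^Rq^{-L}$ from $x$. This tends to $0$ because
$q\ge2$.
\end{proof}

\paragraph{The game $\G_\M$}
The incentives of a follower depend on the future of the play. For this reason,
the game reads a word accepted by $\Aut$ \emph{backwards}.

A \emph{mode} is a tuple $m=(z,i,b_1,b_2,b_3)$, where $z$ is a state of $\Aut$,
$i\in\{1,\dots,5\}$ and $b_1,b_2,b_3\in\Gamma$. It is \emph{opening} if $z$ is
accepting and $b_1=b_2=b_3=(0,0,0)$. It is \emph{closing} if $z$ is the initial
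state and $i=5$. We write $m\to m'$ if $m'=(z',[i-1],a,b_1,b_2)$ for some
transition $z'\xrightarrow{a}z$ of $\Aut$. A \emph{chain} is a sequence
$m_N\to\dots\to m_0$ with $N\ge1$, $m_N$ opening and $m_0$ closing. Chains
correspond exactly to the accepting runs
$z_0\xrightarrow{a_1}\cdots\xrightarrow{a_N}z_N$ of $\Aut$, through
\[
m_t=(z_t,[t],a_{t+1},a_{t+2},a_{t+3}).
\]
For a mode $m$ as above, let $P_m=b_1(1)X+b_2(2)X^2+b_3(3)X^3$. Let $\tau_m$
and $\bar\tau_m$ be the vectors of $\Z^5$ whose entries at $[i+j]$, for
$0\le j\le4$, are the coefficients of $X^j$ in $(1-7X)(P_m-1)$ and in
$(1-7X)P_m$ respectively. Along a chain, $\bar\tau_{m_0}=\tau_0$ and
$\tau_{m_t}=\tau_t$ for $t\ge1$.

The game $\G_\M$ has Players $0,\dots,5$ and is depicted in
Fig.~\ref{fig:game}. In the following list, $m$ ranges over the modes, $i$ is
the second component of $m$, and all weights that are not mentioned are $0$.
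\begin{itemize}
\item The initial vertex $\vx{start}$ belongs to Player~0. It has an edge to
$\vx{in}_m$ for each opening mode $m$.
\item $\vx{in}_m$ belongs to follower $i$ and has an edge to $\vx{pay}_m$.
\item $\vx{pay}_m$ belongs to Player~0. For each $d\in D$, it has a loop on
which the weights of the followers are $d\cdot\tau_m$. It also has an edge to
$\vx{out}_m$.
\item $\vx{out}_m$ belongs to follower $i$ and has an edge to $\vx{next}_m$.
\item $\vx{next}_m$ belongs to Player~0. For each $m\to m'$, it has an edge to
$\vx{in}_{m'}$ and, if $m'$ is closing, an edge to $\vx{end}_{m'}$.
\item For closing $m$, the vertex $\vx{end}_m$ belongs to follower $5$. It has
a \emph{final edge} to $\vx{goal}$, with weights $\bar\tau_m$ for the followers
and $1$ for Player~0.
\item The sinks $\vx{goal}$ and $\vx{stop}$ belong to Player~0 and each has
only a loop. Every other vertex has an additional edge to $\vx{stop}$. A player
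who takes it \emph{quits}.
\end{itemize}
Note that follower $5$ has weight $0$ on every final edge.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,thick,
  fol/.style={draw,circle,minimum size=11mm,inner sep=0pt,font=\small},
  lead/.style={draw,rectangle,minimum size=10mm,font=\small}]
\node[fol]  (i) at (0,0)    {$\vx{in}_m$};
\node[lead] (p) at (2.2,0)  {$\vx{pay}_m$};
\node[fol]  (o) at (4.4,0)  {$\vx{out}_m$};
\node[lead] (n) at (6.6,0)  {$\vx{next}_m$};
\node[fol]  (j) at (9,1.4)  {$\vx{in}_{m'}$};
\node[fol]  (e) at (9,0)    {$\vx{end}_{m'}$};
\node[lead] (g) at (12.2,0) {$\vx{goal}$};
\draw (-1.1,0) -- (i);
\draw (i) -- (p);
\draw (p) edge[loop above] node {$(0,\,d\cdot\tau_m)$} (p);
\draw (p) -- (o);
\draw (o) -- (n);
\draw (n) -- (j);
\draw (n) -- (e);
\draw (e) -- node[above] {$(1,\,\bar\tau_{m'})$} (g);
\end{tikzpicture}
\caption{One phase of $\G_\M$. Squares belong to Player~0 and circles to
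followers. The edges to $\vx{stop}$ and the loop on $\vx{goal}$ are omitted.}
\label{fig:game}
\end{figure}

\paragraph{Witnesses for equilibria}
A play $\pi$ of $\G_\M$ is a \emph{witness} if it reaches $\vx{goal}$ and
$\DS_i(\pi_{\ge n})\ge0$ whenever $\pi(n)$ belongs to a follower $i$.

\begin{lemma}\label{lem:witness}
If the outcome of a $0$-fixed NE of $\G_\M$ reaches $\vx{goal}$, then it is a
witness. Every witness is the outcome of a finite-memory subgame perfect
profile.
\end{lemma}

\begin{proof}
A follower who quits has continuation payoff $0$. So he has a profitable
deviation if his continuation payoff is negative at one of his vertices on the
outcome. This proves the first claim.

Let $\pi$ be a witness. Consider the profile that follows $\pi$ after the
prefixes of $\pi$, and quits after all other histories that do not end in a
sink. It has finite memory, because $\pi$ reaches a sink.

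After a history that is not a prefix of $\pi$, every player has continuation
payoff $0$, even when deviating alone. Indeed, Player~0 has non-zero weights
only on final edges, which follower $5$ does not take. A follower who does not
quit either moves with weight $0$ to a vertex where Player~0 quits, or is
follower $5$ taking a final edge, on which his weight is $0$.

After a prefix of $\pi$, consider the first move by which a deviating player
leaves $\pi$. If this player is a follower, then he quits, and replaces a
non-negative continuation payoff by $0$. If it is Player~0, then her payoff
becomes $0$ by the previous paragraph, whereas it is positive on $\pi$.
\end{proof}

\begin{lemma}\label{lem:main}
$\G_\M$ has a witness if and only if $\M$ halts.
\end{lemma}

\begin{proof}
A play $\pi$ that reaches $\vx{goal}$ is given by a chain
$m_N\to\dots\to m_0$ and by the loops taken at the vertices $\vx{pay}_{m_t}$.
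It goes through \emph{phases} $N,N-1,\dots,1$, where phase $t$ visits
$\vx{in}_{m_t},\vx{pay}_{m_t},\vx{out}_{m_t},\vx{next}_{m_t}$. It then takes
the final edge from $\vx{end}_{m_0}$, at some time $n$. Let $a_1\cdots a_N$ be
the accepted word of the chain.

Suppose that phase $t$ takes $L_t$ loops, with digits $d_0,\dots,d_{L_t-1}$,
and that $R_t$ edges follow these loops before the final edge. The loops are
taken at the times $n-R_t-L_t+j$ for $0\le j<L_t$. So their contribution to the
payoffs of the followers is $\lambda^nx_t\tau_t$, where
\[
x_t=\beta^{L_t+R_t}\sum_{j<L_t}d_j\lambda^j\in Y_{R_t}.
\]
The final edge contributes $\lambda^nx_0\tau_0$, with $x_0=1$. Hence, in phase
$t$, the continuation payoff of follower $[t]$ is a positive multiple of $A_t$
at $\vx{in}_{m_t}$, and a positive multiple of $B_t$ at $\vx{out}_{m_t}$.
By~\eqref{eq:diag}, the continuation payoff of follower $5$ at
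$\vx{end}_{m_0}$ is $0$. Therefore
\begin{equation}\label{eq:wit}
\pi\text{ is a witness}\iff A_t\ge0\text{ and }B_t\ge0
\text{ for all }1\le t\le N .
\end{equation}

\emph{From left to right.} If $\pi$ is a witness, then Lemma~\ref{lem:balance}
gives $u_t\ge B_t\ge0$ for all $t$. As the $u_t$ are odd, the word is positive.
By Lemma~\ref{lem:rec}, $\M$ halts.

\emph{From right to left.} If $\M$ halts, take a positive accepted word and a
chain for it. Let $\delta=1/(13\cdot7^N)$. We choose the loops of the phases
$t=1,2,\dots,N$ in this order, which is the reverse of the order in which they
are played. Both $R_t$ and $B_t$ depend only on the phases $1,\dots,t-1$. By
Lemma~\ref{lem:digits}, we can thus choose $x_t\in Y_{R_t}$ such that
\[
0<A_t=B_t-x_t<\delta .
\]
Then $g_{t-1}<7^N\delta=1/13$ for all $t\le N$, and Lemma~\ref{lem:balance}
gives $B_t>u_t-1\ge0$. By~\eqref{eq:wit}, the resulting play is a witness. We
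note for later use that all its balances $A_t$ and $B_t$ are strictly positive.
\end{proof}

\begin{theorem}\label{thm:strict}
Let $\lambda\in(0,1)$ be a rational such that $1/\lambda$ is not an integer.
From a two-counter machine $\M$ one can compute a six-player game $\G_\M$ with
discount factor $\lambda$ such that:
\begin{enumerate}
\item if $\M$ halts, then some finite-memory subgame perfect profile reaches
$\vx{goal}$ and gives Player~0 a positive payoff;
\item if $\M$ does not halt, then every $0$-fixed NE avoids $\vx{goal}$ and
gives Player~0 the payoff $0$.
\end{enumerate}
Hence \textup{(P1)}, \textup{(P2)} and their $0$-fixed variants are undecidable
for six players and discount factor $\lambda$.
\end{theorem}

\begin{proof}
The payoff of Player~0 is positive on the plays that reach $\vx{goal}$, and is
$0$ on all other plays. Both items now follow from Lemmas~\ref{lem:witness}
and~\ref{lem:main}.
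\end{proof}

\section{Finite-memory equilibria}\label{sec:fm}

In $\G_\M$, the positive payoff of the leader becomes very small when $\M$ runs
for a long time. We now pay her a fixed reward at the beginning, and use the
finiteness of her memory to force her to reach $\vx{goal}$.

\paragraph{The game $\G'_\M$}
We add two followers $6$ and $7$ to $\G_\M$, and three vertices $v_6$, $v_7$
and $v$. They belong to follower $6$, follower $7$ and Player~0 respectively,
and each of them has an edge to $\vx{stop}$. The initial vertex is now $v_6$.
The other new edges are the following, where again unmentioned weights are $0$:
\begin{itemize}
\item an edge from $v_6$ to $v_7$;
\item an \emph{entry edge} from $v_7$ to $v$, with weight $p$ for Player~0,
weight $1$ for follower $6$, and weight $-1$ for follower $7$;
\item for each $d\in D$, a loop on $v$ with weight $d$ for follower $6$ and
weight $-d$ for follower $7$;
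\item an edge from $v$ to $\vx{start}$.
\end{itemize}
On the final edges, the weight of Player~0 becomes $0$, and followers $6$ and
$7$ both get weight $1$. So Player~0 receives $\lambda p=q$ if the entry edge
is taken, and $0$ otherwise.

\begin{theorem}\label{thm:fm}
Let $\lambda\in(0,1)$ be a rational such that $1/\lambda$ is not an integer.
The eight-player game $\G'_\M$ satisfies the following:
\begin{enumerate}
\item if $\M$ halts, then some finite-memory subgame perfect profile gives
Player~0 the payoff $q\ge2$;
\item if $\M$ does not halt, then every $0$-fixed NE in which Player~0 has
finite memory gives her the payoff $0$.
\end{enumerate}
Hence \textup{(P3)} and its $0$-fixed variant are undecidable for eight players
and discount factor $\lambda$, whether or not the followers are restricted to
finite memory.
\end{theorem}

\begin{proof}
Consider a play that takes the entry edge. Let $d_0,d_1,\dots$ be the finite or
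infinite sequence of digits of its loops on $v$, and let
$S=\beta+\sum_jd_j\lambda^j$. The payoffs of followers $6$ and $7$ are
\begin{equation}\label{eq:67}
\lambda^2S+b\qquad\text{and}\qquad-\lambda^2S+b,
\end{equation}
where $b=\lambda^n$ if the play takes a final edge at time $n$, and $b=0$ if it
never does.

\emph{Item 1.} By Lemma~\ref{lem:main}, $\G_\M$ has a witness. Say that it
takes its final edge at time $n_0$. Let $\pi$ be the play of $\G'_\M$ that
takes the entry edge, loops $L$ times on $v$, moves to $\vx{start}$ and follows
this witness. Then $b=\lambda^{L+3+n_0}$. By Lemma~\ref{lem:digits} with
$y=-\beta$, we can choose the digits so that
\[
|S|\le p^{1-L}=p\,q^{-L}\lambda^L .
\]
As $q\ge2$, we have $\lambda^2|S|\le b$ for large $L$. Both payoffs
in~\eqref{eq:67} are then non-negative.

Take the profile that follows $\pi$ and quits after all other histories.
Followers $6$ and $7$ move only once, on $\pi$, and do not gain by quitting.
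The payoff of Player~0 does not depend on her own moves. Followers $1,\dots,5$
have no profitable deviation after any history, exactly as in
Lemma~\ref{lem:witness}. So the profile is subgame perfect, and it has finite
memory.

\emph{Item 2.} Suppose that Player~0 has finite memory and a non-zero payoff in
some $0$-fixed NE. Its outcome takes the entry edge. Followers $6$ and $7$
could have obtained $0$ by quitting, so both payoffs in~\eqref{eq:67} are
non-negative.

Assume that $b=0$. Then $S=0$, that is, $\sum_jd_j\lambda^j=-p/q$. While the
token stays on $v$, only Player~0 moves. So the sequence $(d_j)$ is finite or
ultimately periodic. Summing the geometric series shows that
$\sum_jd_j\lambda^j$ is a fraction with denominator $p^s(p^t-q^t)$, for some
$s\ge0$ and $t\ge1$. This denominator is coprime with $q$. But $-p/q$ is in
lowest terms and $q\ge2$, a contradiction.

Hence $b>0$ and the outcome reaches $\vx{goal}$. As none of the followers
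$1,\dots,5$ gains by quitting, its suffix from $\vx{start}$ is a witness of
$\G_\M$. By Lemma~\ref{lem:main}, $\M$ halts.
\end{proof}

\paragraph{Approximation and memory}
The \emph{finite-memory value} of a game is the supremum of the payoffs of
Player~0 over its finite-memory NE.

\begin{corollary}\label{cor:approx}
For eight players and any rational $\lambda$ such that $1/\lambda$ is not an
integer, no algorithm computes the finite-memory value with an error less than
$1$. Moreover, no computable function of the game bounds the memory needed by a
finite-memory NE that pays Player~0 at least $1$, when there is one. The same
holds for $0$-fixed NE.
\end{corollary}

\begin{proof}
In $\G'_\M$, the profile in which everybody quits is an NE. By
Theorem~\ref{thm:fm}, the value is therefore $q\ge2$ if $\M$ halts, and $0$
otherwise. For the second claim, one can check whether a given finite-memory
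profile is an NE, or a $0$-fixed NE, by solving one one-player discounted-sum
game per player. A computable bound would leave finitely many profiles to
check, and would decide whether $\M$ halts.
\end{proof}

\begin{remark}\label{rem:open}
With infinite memory, $\G'_\M$ always has an NE that pays $q$ to Player~0.
Indeed, Lemma~\ref{lem:digits} and compactness give an infinite sequence of
digits with $S=0$, and she can play it on $v$ forever. This is why the proof
says nothing about non-strict thresholds with unrestricted memory. That problem
is co-recursively enumerable~\cite{BRB23}, so a reduction to it would have to
start from \emph{non-halting}.
\end{remark}

\section{Related problems and the integral case}\label{sec:other}

\paragraph{Rational verification}
In the problem of~\cite{BRB23}, a designated player follows a given
finite-state strategy, and all equilibria among the other players must pay him
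enough. It is undecidable in the following two forms, even when he has no
choice to make.

\begin{corollary}\label{cor:rv}
Let $\lambda\in(0,1)$ be a rational such that $1/\lambda$ is not an integer. It
is undecidable whether all NE of a seven-player game pay a designated player at
least $0$. It is undecidable whether all finite-memory NE of a nine-player game
pay a designated player more than $-1$.
\end{corollary}

\begin{proof}
Add to $\G_\M$, respectively to $\G'_\M$, a player who owns only $\vx{stop}$
and whose weights are the opposite of those of Player~0. This does not change
the equilibria. By Theorems~\ref{thm:strict} and~\ref{thm:fm}, the property
holds if and only if $\M$ does not halt.
\end{proof}

\paragraph{Satisficing goals}
In a \emph{satisficing game}~\cite{RBV23}, each player has a goal that compares
his or her discounted sum with a rational threshold, and cares only about
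whether this goal is met. For a set $W$ of players, a \emph{$W$-NE} is a
profile whose outcome meets exactly the goals of the players in $W$, and in
which no other player can meet his goal by deviating alone.

\begin{theorem}\label{thm:sat}
Let $\lambda\in(0,1)$ be a rational such that $1/\lambda$ is not an integer.
The existence of a $W$-NE is undecidable for turn-based satisficing games with
eleven players and discount factor $\lambda$.
\end{theorem}

\begin{proof}
We modify $\G_\M$ in three steps. First, we delete the edges from the vertices
$\vx{end}_m$ to $\vx{stop}$. Second, we let the game begin with a path of five
new vertices of Player~0 that leads to $\vx{start}$. For each $d\in D$, the
$i$-th new vertex has a loop that gives $d$ to follower $i$ and $0$ to the
others. Third, we add players $1',\dots,5'$, who own no vertex. Player $i'$ has
the weights that follower $i$ has so far, and we then lower the weight of
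follower $i$ by $1$ on the final edges. The goals are
\[
\DS_0>0,\qquad\DS_{i'}\ge0,\qquad\DS_i>0\qquad(1\le i\le5),
\]
and $W=\{0,1',\dots,5'\}$. We show that a $W$-NE exists if and only if $\M$
halts.

The outcome $\pi$ of a $W$-NE reaches $\vx{goal}$, since $0\in W$. Suppose that
$\pi$ is at a vertex $\vx{in}_m$ or $\vx{out}_m$ of follower $i$ at time $n'$.
He cannot meet his goal by quitting, so the discounted sum of his weights
before time $n'$ is at most $0$. Player $i'$ has the same weights before time
$n'$, and $\DS_{i'}(\pi)\ge0$. Hence $\DS_{i'}(\pi_{\ge n'})\ge0$. This means
that the balances of the suffix of $\pi$ from $\vx{start}$ are non-negative.
By~\eqref{eq:wit} and Lemma~\ref{lem:main}, $\M$ halts.

Conversely, suppose that $\M$ halts. Take the witness built in the proof of
Lemma~\ref{lem:main}, and let $\mu\in(0,1)$ be smaller than all its balances.
We put loops on the five new vertices in front of it, choosing them from the
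last vertex to the first. The loops on the $i$-th vertex add to $\DS_{i'}$ the
number $\lambda^nx$, where $n$ is the time of the final edge. Here $x$ is any
element of $Y_R$, for an $R$ that is already determined. By
Lemma~\ref{lem:digits}, we can thus obtain $\DS_{i'}=\lambda^n\theta_i$ with
$0<\theta_i<\mu$, for all $i$. On this play, the players of $W$ meet their
goals, and follower $i$ gets $\lambda^n(\theta_i-1)<0$. His only possible
deviation is to quit in some phase $t$ with $[t]=i$. This gives him
$\lambda^n(\theta_i-A_t)$ or $\lambda^n(\theta_i-B_t)$, and both are negative.
So any profile with this outcome is a $W$-NE.
\end{proof}

\paragraph{The integral case}
The assumption $q\ge2$ cannot be dropped. The following proposition combines
known arguments~\cite{BHO15,GSW15,RBV23}, and we include it for completeness.

\begin{proposition}\label{prop:int}
If $1/\lambda$ is an integer, then \textup{(P1)}--\textup{(P3)} and their
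$0$-fixed variants are decidable for any number of players.
\end{proposition}

\begin{proof}[Proof sketch -- full proof in Appendix]
Along a play, we track the least continuation payoff that each player is owed.
When $1/\lambda$ is an integer, this number takes finitely many relevant
values. So the outcomes of equilibria form an $\omega$-regular language.
\end{proof}

Together with Theorems~\ref{thm:strict} and~\ref{thm:fm}, this gives the
classification announced in the introduction.

\begin{corollary}
Fix a rational discount factor $\lambda\in(0,1)$. Each of
\textup{(P1)}--\textup{(P3)}, and each of their $0$-fixed variants, is
decidable if and only if $1/\lambda$ is an integer.
\end{corollary}

\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:int}}

\begin{proof}
Let $\val_i(v)$ be the value, from vertex $v$, of the zero-sum game in which
Player~$i$ maximizes $\DS_i$ against the coalition of the other players. These
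values are rational and computable, and both sides have memoryless strategies
that are optimal from every vertex~\cite{ZP96}. We recall the characterization
of equilibrium outcomes~\cite{GSW15}. A play $\pi$ is the outcome of an NE if
and only if, for all players $i$,
\begin{equation}\label{eq:char}
\DS_i(\pi_{\ge n})\ge\val_i(\pi(n))\qquad\text{whenever }\pi(n)\in V_i .
\end{equation}
The condition is necessary because Player~$i$ can switch to an optimal strategy
at time $n$. It is sufficient because the other players can punish the first
deviator with their optimal memoryless strategy. If $\pi$ is ultimately
periodic, this profile has finite memory. For $0$-fixed NE, the same holds with
$i$ ranging over the followers.

Let $H\ge|c|$ be an integer such that all continuation payoffs lie in $[-H,H]$.
Fix a player $i$ and a play $\pi=e_0e_1\cdots$. Let $F_n=\DS_i(\pi_{\ge n})$,
so that $F_{n+1}=\beta(F_n-w_i(e_n))$. Let $\theta_n=\val_i(\pi(n))$ if
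$\pi(n)\in V_i$, and $\theta_n=-H$ otherwise. Then~\eqref{eq:char} says that
$F_n\ge\theta_n$ for all $n$. Define
\[
\kappa_0=\theta_0,\qquad
\kappa_{n+1}=\max\bigl(\theta_{n+1},\,\beta(\kappa_n-w_i(e_n))\bigr).
\]
If $F_n\ge\theta_n$ for all $n$, then $\kappa_n\le F_n\le H$ for all $n$, by
induction. If $F_n<\theta_n$ for some $n$, then
$\kappa_{n+j}-F_{n+j}\ge\beta^j(\theta_n-F_n)$ for all $j\ge0$, so $\kappa$
eventually exceeds $H$. Hence~\eqref{eq:char} holds for $i$ if and only if
$\kappa_n\le H$ for all $n$.

Let $Q$ be a common denominator of $c$ and of all the values $\val_i(v)$. Since
$\beta$ is an integer, every $\kappa_n$ lies in $\frac1Q\Z$, and
$\kappa_n\ge-H$. So a finite safety automaton can compute $\kappa_n$ and reject
as soon as it exceeds $H$. With $i=0$, $\theta_0=c$ and $\theta_n=-H$ for
$n\ge1$, the same construction recognizes the plays with $\DS_0\ge c$. Applied
to $-w_0$ and $-c$, it recognizes the plays with $\DS_0\le c$, and
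complementation gives those with $\DS_0>c$.

The equilibrium outcomes that visit a given vertex, those with $\DS_0>c$, and
those with $\DS_0\ge c$ thus form effectively $\omega$-regular languages. Their
emptiness is decidable, which solves (P1) and (P2). A non-empty
$\omega$-regular language contains an ultimately periodic word, and here such a
word is the outcome of a finite-memory equilibrium. This solves (P3).
\end{proof}

\end{document}
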